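\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\parskip\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Two particles control the spectral gap\\ of arbitrary shuffles on hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
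\maketitle

\begin{abstract}
We study exclusion and interchange processes on a weighted hypergraph with $n$ vertices, in which each edge permutes its contents according to an arbitrary law. We show that if edges have size at most $n^{1-\alpha}$ and $n$ is large, then the spectral gap with any number $k\le n-2$ of particles, labelled or not, is at least $c_\alpha$ times the gap of the exclusion process with two particles. For all measures on permutations of this size, this proves the general form of Aldous' spectral gap conjecture stated by Parzanchevski and Puder. For edges of size up to $n/5$ the comparison holds up to a power of $\log n$, and for edges of size $n/2$ it fails. We also deduce mixing time bounds. The proof shows that a slowly decaying eigenfunction cannot be distinguished from equilibrium by an observable involving few particles, and builds such an observable out of the moves of the shuffle.
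\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a hypergraph with $|V|=n$. Give each edge $e$ a rate $r_e>0$ and a probability measure $f_e$ on the group $\cS_e$ of permutations of $e$. Place $k$ particles on distinct vertices and move them as follows:
\begin{enumerate}
\item the edges ring independently, edge $e$ at rate $r_e$;
\item when $e$ rings, a permutation $\sigma$ is drawn from $f_e$, and for every $y\in e$ the particle at $y$, if there is one, is sent to $\sigma(y)$.
\end{enumerate}
With labelled particles this is the \emph{interchange process} $\IP(k)$, on the set $(V)_k$ of $k$-tuples of distinct vertices. With unlabelled particles it is the \emph{exclusion process} $\EX(k)$, on $\binom Vk$. The uniform distribution is stationary for both. If $X$ is one of these processes and $U$ is its generator, its \emph{spectral gap} is
\[
\gamma_X:=\min\Big\{\frac{\ip{-U\phi}{\phi}}{\ip{\phi}{\phi}}:\ \phi\ne0,\ \sum\phi=0\Big\},
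\]
and we write $T_X(\eps)$ for its total variation $\eps$-mixing time.

Connor and Pymar \cite{CP} proved that
\begin{equation}\label{eq:CP}
T_{\EX(k)}(\eps)\le C\log(n/\eps)\,T_{\EX(2)}(1/4)
\end{equation}
for irreducible processes on regular hypergraphs with unit rates, provided that every $f_e$ is a class function which seldom fixes a given vertex. Our aim is to compare $k$ particles with two when nothing is assumed about the laws $f_e$. The only parameter in our main results is
\[
L:=\text{the largest number of vertices moved by a permutation in the support of some }f_e,
\]
which is at most the size of the largest edge.

\begin{thm}\label{T:main}
For every $\alpha\in(0,1)$ there exist $c_\alpha>0$ and $n_\alpha$ such that, whenever $n\ge n_\alpha$ and $L\le n^{1-\alpha}$, we have for all $2\le k\le n-2$
\[
c_\alpha\,\gamma_{\EX(2)}\le\gamma_{\IP(k)}\le\gamma_{\EX(k)}\le\gamma_{\EX(2)}.
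\]
\end{thm}

Edges may also contain a positive fraction of the vertices, at the price of a polylogarithmic factor.

\begin{thm}\label{T:linear}
There is a universal constant $C$ such that, whenever $n\ge C$ and $L\le n/5$, we have for all $k\le n-2$
\[
\gamma_{\IP(k)}\ge(\log n)^{-C}\,\gamma_{\EX(2)}.
\]
\end{thm}

Our last result is an analogue of \eqref{eq:CP} for arbitrary laws. Let $r(y)$ be the total rate at which a particle at $y$ is moved. The assumptions of \cite{CP} imply the condition on $r$ below.

\begin{thm}\label{T:mix}
There is a universal constant $C$ such that, whenever $n\ge C$, $L\le\sqrt n$ and $\max_y r(y)\le2\min_y r(y)$, we have for all $k\le n-2$ and $\eps\in(0,1)$
\[
T_{\EX(k)}(\eps)\le T_{\IP(k)}(\eps)\le C\,L^4(\log n)^2\,\frac{\log(n/\eps)}{\gamma_{\EX(2)}}.
\]
\end{thm}

\begin{rmk}
The restriction $k\le n-2$ only removes parity. For $k\ge n-1$ the gap of $\IP(k)$ is the minimum of $\gamma_{\IP(n-2)}$ and twice the total rate of odd permutations.
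\end{rmk}

\begin{rmk}
One particle is not enough, even for $L=4$. Split $V$ into pairs, and allow the moves which exchange two pairs or swap the members of one pair. A single particle is then irreducible and $\EX(2)$ is not.
\end{rmk}

\begin{rmk}
Theorem~\ref{T:linear} is false with $n/2$ in place of $n/5$. Take $V=\mathbb F_2^d$, $d\ge3$, and use as moves the conjugates of a transvection in the affine group. Each moves $n/2$ points. The group they generate is $2$-transitive and preserves the set of affine planes, so $\gamma_{\EX(2)}>0=\gamma_{\EX(4)}$.
\end{rmk}

\begin{rmk}
Inequality \eqref{eq:CP} fails for general laws, and some power of $L$ is needed in Theorem~\ref{T:mix}. Let the edges be the rows and columns of an $L\times L$ grid, with unit rates. Let $f_e$ be uniform on a bounded symmetric set whose Cayley graph in $\cS_e$ is an expander \cite{Kas}. The Dirichlet form is comparable to the one in which lines are shuffled uniformly, so $\gamma_{\EX(2)}\asymp1$ and $T_{\EX(2)}(1/4)=O(\log n)$. However, about $2Lt$ moves are made by time $t$, from a list of $O(L)$. Counting configurations shows that $\EX(\lfloor n/2\rfloor)$ needs time at least $cL/\log L$ to mix.
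\end{rmk}

\subsection{Motivation and connections with the literature}

The question behind \cite{CP} is when a system of many particles can be understood from a system of few. For graphs, Caputo, Liggett and Richthammer \cite{CLR} proved Aldous' conjecture that the interchange process has the same gap as one particle. Comparisons of mixing times on graphs were obtained in \cite{Oli,HP1,AK}; for recent progress see \cite{Alon,HKS}. Caputo conjectured that the equality of gaps extends to hypergraphs in which every $f_e$ is uniform, and partial results appear in \cite{BC,AKP}. These works all rely on the special form of the moves. For general laws we have no negative correlation, no octopus inequality and no chameleon process.

Parzanchevski and Puder \cite{PP} studied measures on the symmetric group which are invariant under conjugation. They also stated a conjecture for \emph{arbitrary} symmetric measures: apart from parity, the spectral gap should be determined up to a universal constant by the action on tuples of bounded length. Theorem~\ref{T:main} proves this, with unordered pairs as the tuples, for measures supported on permutations that move at most $n^{1-\alpha}$ points. Theorem~\ref{T:linear} proves it up to a polylogarithmic factor for permutations that move at most $n/5$ points. We do not know whether that factor can be removed, and we do not settle the conjecture for unrestricted moves.

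The closest earlier work on general laws is that of Hermon and Pymar \cite{HP2}, who compare $\IP(k)$ with $\IP(2)$ on hypergraphs when $k$ is small enough for interactions to be rare. We know of no earlier comparison for arbitrary laws that holds for all $k$. Even the qualitative content of our theorems is not obvious. It is essentially Bochert's theorem \cite{Boc} that a large $2$-transitive group containing a non-identity element of small support contains the alternating group.

We borrow several ideas. Passing from an almost invariant vector to the square root of a density matrix is standard in the theory of amenable representations \cite{Bek}. The polynomial in Lemma~\ref{L:approx} is the usual small-error approximation to the OR function \cite{KLS,BCWZ}. Shrinking supports by commutators with random conjugates goes back to Bochert; Section~\ref{S:linear} follows its use in \cite{BBS,HSZ}, except that we stop at a size adapted to the representation. Section~\ref{S:mix} uses a bound on speed in terms of entropy, in the spirit of \cite{EK}.

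\subsection{Heuristics and structure of the proof}

From now on $\gamma:=\gamma_{\EX(2)}$, which we may assume is positive. Each irreducible representation of $\cS_V$ has a \emph{depth}, roughly the number of particles needed to see it. Let $\beta(m)$ be the least eigenvalue of the symmetrised dynamics over representations of depth between $1$ and $m$; see Section~\ref{S:prelim}. Theorem~\ref{T:main} rests on two lemmas. In both, $L\le n^{1-\alpha}$, $n$ is large in terms of $\alpha$, and $\eta_\alpha>0$ depends only on $\alpha$.

\begin{lemma}\label{L:base}
We have $\beta(n^{\alpha/2})\ge\eta_\alpha\gamma$.
\end{lemma}

\begin{lemma}\label{L:step}
For every $m\ge n^{\alpha/2}$ we have $\beta(mn^{\alpha/40})\ge\eta_\alpha\beta(m)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma~\ref{L:base} and $\lceil40/\alpha\rceil$ applications of Lemma~\ref{L:step} give $\beta(n)\ge c_\alpha\gamma$, and $\gamma_{\IP(k)}\ge\beta(n)$ for $k\le n-2$. The other two inequalities hold because functions on $\binom V2$ embed equivariantly in functions on $\binom Vk$, and these in functions on $(V)_k$.
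\end{proof}

In the range of Lemma~\ref{L:base}, a move typically displaces at most one particle. We use the two-particle gap to show that this remains true under a slow eigenfunction, and that each such displacement changes the eigenfunction substantially.

For Lemma~\ref{L:step}, suppose that $v$ is a slow eigenfunction of depth $\ell$. By running the shuffle briefly we find a permutation $h$ of small support which almost fixes $v$. Since $h$ typically moves few of the $\ell$ particles, it can be approximated by an observable involving far fewer than $\ell$ of them. This observable is close to $\pm1$ on $v$ and close to $0$ in equilibrium. The key step, Proposition~\ref{P:invisible}, says that this cannot happen. Simply waiting for the observable to relax would lose a factor of the number of particles it involves, times $\log n$. Instead we alternately square it and let it relax. Each round doubles the number of particles involved but raises the discrepancy to a much higher power, so only a constant is lost.

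Section~\ref{S:prelim} contains preliminaries. Lemmas~\ref{L:base} and \ref{L:step} are proved in Sections~\ref{S:base} and \ref{S:step}, and Theorems~\ref{T:linear} and \ref{T:mix} in Sections~\ref{S:linear} and \ref{S:mix}.

\section{Preliminaries}\label{S:prelim}

Throughout, $n$ is large, and $c,C$ are positive universal constants which may change from line to line. We write $\supp g$ for the set of points moved by $g\in\cS_V$, and $|g|$ for its size. All representations are real and orthogonal. Recall that the irreducible representations of $\cS_V$ are defined over $\R$.

\subsection{Generators and representations}

For $g\neq\mathrm{id}$ put $\mu(g):=\frac12\sum_e r_e\big(f_e(g)+f_e(g^{-1})\big)$, and set $\mu(\mathrm{id})=0$. The element $\cL:=\sum_g\mu(g)(1-g)$ acts on every representation, and
\begin{equation}\label{eq:form}
\ip{\cL v}{v}=\frac12\sum_g\mu(g)\|gv-v\|^2 .
\end{equation}
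On functions on $(V)_k$ or $\binom Vk$ it is the symmetric part of minus the generator, so it determines the gaps. Let $X_t$ be the walk on $\cS_V$ which starts at the identity and jumps from $\sigma$ to $\sigma g$ at rate $\mu(g)$. Then $\E X_t=\E X_t^{-1}=e^{-t\cL}$.

Functions on $V$ embed in functions on $\binom V2$, so one particle has gap at least $\gamma$. Hence, for vertices $y,z$ and unordered pairs $p,p'$,
\begin{equation}\label{eq:heat}
\Big|\P[X_ty=z]-\frac1n\Big|\le e^{-\gamma t},\qquad
\Big|\P[X_tp=p']-\frac1{\binom n2}\Big|\le e^{-\gamma t}.
\end{equation}
Testing the gap on the indicator of $y$ gives
\begin{equation}\label{eq:rate}
r(y)=\sum_{g:\,gy\ne y}\mu(g)\ge\gamma/2.
\end{equation}

Irreducible representations are indexed by partitions $\pi$ of $n$. Write $\pi_1$ and $\pi_1'$ for the lengths of the first row and the first column. By Young's rule, the constituents of $\R^{(V)_k}$, and those of $(\R^V)^{\otimes k}$, are the $\pi$ with $\pi_1\ge n-k$. The \emph{depth} of $\pi$ is
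\[
\ell:=n-\max\{\pi_1,\pi_1'\}\le n-2 .
\]
Only the trivial and sign representations have depth $0$. We define $\beta(m)$ as the least eigenvalue of $\cL$ over all irreducible representations with $1\le\ell\le m$. Thus $\beta(m)\le\gamma$ for $m\ge2$, and $\gamma_{\IP(k)}\ge\beta(n)$ for $k\le n-2$.

We use the following character bound.

\begin{thm}[Roichman \cite{Roi}]\label{T:Roi}
There are constants $b>0$ and $q\in(0,1)$ such that for $n\ge5$, every $\pi$ and every $g$,
\[
\frac{|\chi_\pi(g)|}{\chi_\pi(\mathrm{id})}\le\max\{q,\pi_1/n,\pi_1'/n\}^{\,b|g|}.
\]
In particular, the left-hand side is at most $\exp(-c\ell|g|/n)$.
\end{thm}

\subsection{Modes}

Let $W$ be irreducible of depth $\ell\ge1$. Either $W$ or $W\otimes\sgn$ occurs in $\R^{(V)_\ell}$ but not in $\R^{(V)_{\ell-1}}$. We may therefore regard $W$ as a space of functions on $V^\ell$, supported on $(V)_\ell$, with action
\[
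(gv)(x)=\pm v(g^{-1}x).
\]
Here the sign is either always $+$ or always $\sgn(g)$. Summing out a coordinate is an equivariant map to $\R^{(V)_{\ell-1}}$, so it annihilates $W$.

A \emph{mode} is a unit eigenvector $v$ of $\cL$ in such a space $W$. We always write $\lambda$ for its eigenvalue and $\ell$ for its depth. Note that $v^2$ is a probability distribution on $(V)_\ell$. Setting $v_y:=v(y,\cdot)\in\R^{V^{\ell-1}}$, we have
\begin{equation}\label{eq:harm}
\sum_y\|v_y\|^2=1,\qquad\sum_yv_y=0,
\end{equation}
and similarly for the other coordinates. Define
\[
D(g):=\|gv-v\|.
\]
Then $D(gh)\le D(g)+D(h)$, $D(g^{-1})=D(g)$, and
\begin{equation}\label{eq:DX}
\E D(X_t)^2=2(1-e^{-\lambda t})\le2\lambda t .
\end{equation}

\begin{lemma}\label{L:density}
Let $x$ have law $v^2$, where $v$ is a mode. For all $i\ne j$ and $y\neq z$,
\[
\P[x_i=y]\le2n^{4\lambda/\gamma-1},\qquad\P[x_i=y,\,x_j=z]\le4n^{4\lambda/\gamma-2}.
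\]
\end{lemma}

\begin{proof}
Since $e^{-\lambda t}v=\E X_tv$, Jensen's inequality gives $e^{-2\lambda t}v(x)^2\le\E\,v(X_t^{-1}x)^2$. Sum over all $x$ with $x_i=y$, or over all $x$ with $\{x_i,x_j\}=\{y,z\}$, and apply \eqref{eq:heat} with $t=2\log n/\gamma$.
\end{proof}

\begin{lemma}\label{L:cheap}
Let $v$ be a mode with $\lambda\le\gamma$, and let $1\le u\le n/6$. There is a permutation $h$ with $u\le|h|\le u+L$ and $D(h)^2\le12\lambda/\gamma$.
\end{lemma}

\begin{proof}
Let $t=1/\gamma$. The expected number of fixed points of $X_t$ is the trace of $e^{-t\cL}$ on $\R^V$, which is at most $1+(n-1)/e\le n/2$. Hence $\P[|X_t|\ge u]\ge1/3$. Let $\tau$ be the first time $s$ with $|X_s|\ge u$, capped at $t$. The process $e^{\lambda s}\ip{X_sv}{v}$ is a martingale, so
\[
\E D(X_\tau)^2\le2\,\E\big[e^{\lambda\tau}(1-\ip{X_\tau v}{v})\big]=2(\E e^{\lambda\tau}-1)\le4\lambda/\gamma .
\]
With probability at least $1/3$ we have $u\le|X_\tau|\le u+L$, so some such outcome has $D(X_\tau)^2\le12\lambda/\gamma$.
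\end{proof}

\section{From two particles to $n^{\alpha/2}$ particles}\label{S:base}

\begin{proof}[Proof of Lemma \ref{L:base}]
Let $\eta=\min\{\alpha/16,10^{-6}\}$, and suppose that $v$ is a mode with $\ell\le n^{\alpha/2}$ and $\lambda\le\eta\gamma$.

\emph{The vectors $v_y$ are nearly orthogonal.} Let $\rho(y,z):=\ip{v_y}{v_z}$ and $A:=\sqrt\rho$. By \eqref{eq:harm}, $A$ is a symmetric matrix with Hilbert--Schmidt norm $\|A\|_\HS=1$ and $A\mathbf1=0$. The corresponding Gram matrix for $gv$ is $g\rho g^{-1}$, and its distance from $\rho$ in trace norm is at most $2D(g)$. The Powers--St\o rmer inequality \cite{PS} states that $\|\sqrt\rho-\sqrt{\rho'}\|_\HS^2\le\|\rho-\rho'\|_1$ for positive semidefinite $\rho,\rho'$. It gives
\[
\|gAg^{-1}-A\|_\HS^2\le2D(g).
\]
Under conjugation, the symmetric matrices form the representation $\R^V\oplus\R^{\binom V2}$, which has gap $\gamma$. Let $\bar A$ be the average of $gAg^{-1}$ over $\cS_V$. With $t=1/\gamma$, we obtain from \eqref{eq:DX} that
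\[
\|A-\bar A\|_\HS^2\le2(1-e^{-1})\|A-\bar A\|_\HS^2\le\E\|X_tAX_t^{-1}-A\|_\HS^2\le2\sqrt{2\eta}\le0.003 .
\]
Since $\bar A$ is invariant and $\bar A\mathbf1=0$, its rows are $\bar A_y=a(\delta_y-\mathbf1/n)$, where $a^2(n-1)=\|\bar A\|_\HS^2\ge0.997$. Thus $\|\bar A_y\pm\bar A_z\|\ge1.2/\sqrt n$ for $y\ne z$ and for both signs.

Call $y$ \emph{good} if $\|A_y-\bar A_y\|\le0.2/\sqrt n$. At most $0.075n$ vertices are not good. The rows of $A$ have Gram matrix $\rho$, so $\|v_y\pm v_z\|=\|A_y\pm A_z\|$. This is at least $0.8/\sqrt n$ when $y$ and $z$ are distinct and good. By the triangle inequality, for each $z$ which is not good there is at most one good $y$ with $\min_\pm\|v_y\pm v_z\|<0.3/\sqrt n$. So there is a set $Y$ of at least $n/2$ vertices such that
\begin{equation}\label{eq:isolated}
\|v_y\pm v_z\|\ge0.3/\sqrt n\qquad\text{for all }y\in Y,\ z\ne y\text{ and both signs.}
\end{equation}

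\emph{Interactions are negligible.} Fix $g$ with $\mu(g)>0$, and let $B=\supp g$. By Lemma~\ref{L:density}, for every $y$,
\begin{equation}\label{eq:interact}
\sum_{x'\text{ meeting }B}v_y(x')^2\le\ell L\cdot4n^{4\eta-2}\le4n^{-1-\alpha/4}.
\end{equation}
If $x'\in V^{\ell-1}$ avoids $B$, then $g(y,x')=(gy,x')$. Therefore, by \eqref{eq:isolated} and \eqref{eq:interact},
\[
D(g)^2\ge\sum_{y\in Y\cap B}\ \sum_{x'\text{ avoiding }B}\big(v_y(x')\mp v_{gy}(x')\big)^2\ge\frac{|Y\cap B|}{20n}.
\]
Now \eqref{eq:form} and \eqref{eq:rate} give $\lambda\ge\frac1{40n}\sum_{y\in Y}r(y)\ge\gamma/160$, a contradiction.
\end{proof}

\section{From $m$ particles to $mn^{\alpha/40}$ particles}\label{S:step}

The group $\cS_V$ acts by conjugation on the operators on any representation. We say that an operator has \emph{order at most $k$} if it lies in the sum of the isotypic components, for this action, with $\pi_1\ge n-k$. This property is preserved by linear combinations, transposes, conjugation, and compression to an invariant subspace.

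Orders add under products. Indeed, multiplication is an equivariant map from the tensor product, and the constituents of $(\R^V)^{\otimes k}\otimes(\R^V)^{\otimes k'}$ have $\pi_1\ge n-k-k'$. Likewise, an operator on $(\R^V)^{\otimes\ell}$ which acts on only $p$ of the factors has order at most $2p$.

\subsection{Slow modes are invisible to observables of low order}

For a symmetric operator $A$ on an irreducible representation $W$, write
\[
\bar\tr A:=\frac{\tr A}{\dim W},\qquad\|A\|_2^2:=\bar\tr(A^2),
\]
and let $\|A\|$ be the operator norm.

\begin{lemma}\label{L:sup}
If $A$ is symmetric and has order at most $k$, then $\|A\|\le n^k\|A\|_2$.
\end{lemma}

\begin{proof}
Fix a unit vector $w\in W$. The function $\phi(g)=\ip{gAg^{-1}w}{w}$ lies in the span of the indicators of the events $\{gx=x'\}$, where $x,x'\in V^k$. This span is a translation-invariant space of dimension at most $n^{2k}$, so $\phi(\mathrm{id})^2$ is at most $n^{2k}$ times the average of $\phi^2$. Finally $\phi(g)^2\le\ip{gA^2g^{-1}w}{w}$, whose average is $\|A\|_2^2$ by Schur's lemma.
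\end{proof}

\begin{prop}\label{P:invisible}
For every $\theta\in(0,1)$ there is $\eta>0$ such that the following holds for large $n$. Let $m\le n-2$ with $\beta(m)>0$, and let $v\in W$ be a mode, of any depth, with $\lambda\le\eta\beta(m)$. Let $A$ be a symmetric operator on $W$ with $\tr A=0$, $\|A\|\le1$ and order at most $k$, where $1\le k\le mn^{-\theta}$. Then
\[
|\ip{Av}{v}|<1/3 .
\]
\end{prop}

\begin{proof}
Write $\beta=\beta(m)$, $K=2^{1+3/\theta}$ and $\eta=1/(4000K)$. Define $\cP_tB:=\E[X_tBX_t^{-1}]$, and let $B$ be symmetric. We use two facts.

First, suppose that $B$ has trace zero and order at most $m$. It has no trivial component, by Schur's lemma, and no sign component, because $m\le n-2$. Hence
\begin{equation}\label{eq:decay}
\|\cP_tB\|_2\le e^{-\beta t}\|B\|_2 .
\end{equation}
Second, for every $B$, Jensen's inequality gives
\begin{equation}\label{eq:persist}
\ip{\cP_t(B^2)v}{v}=\E\|BX_t^{-1}v\|^2\ge\|B\,\E X_t^{-1}v\|^2\ge e^{-2\lambda t}\ip{Bv}{v}^2 .
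\end{equation}

Suppose that $|\ip{Av}{v}|\ge1/3$. Let $J$ be the integer with $n^\theta/2<2^J\le n^\theta$, and put $b_j:=4^{-K^j}$. For $0\le j\le J$ we construct symmetric operators $A_j$, of trace zero and order at most $2^jk\le m$, such that
\begin{equation}\label{eq:ind}
\|A_j\|\le1,\qquad\|A_j\|_2\le b_j^2,\qquad|\ip{A_jv}{v}|\ge b_j .
\end{equation}

Take $A_0=\cP_tA$ with $t=3/\beta$. By \eqref{eq:decay}, $\|A_0\|_2\le e^{-3}\le b_0^2$. By \eqref{eq:DX},
\[
|\ip{A_0v}{v}-\ip{Av}{v}|\le2\,\E D(X_t)\le2\sqrt{6\eta}\le1/12 .
\]
So \eqref{eq:ind} holds for $j=0$.

Given $A_j$ with $j<J$, set $t=2K\log(1/b_j)/\beta$ and
\[
A_{j+1}:=\cP_t(A_j^2)-\bar\tr(A_j^2)\,I .
\]
Both terms lie between $0$ and $I$, so $\|A_{j+1}\|\le1$. Applying \eqref{eq:decay} to $A_j^2-\bar\tr(A_j^2)I$ gives $\|A_{j+1}\|_2\le b_j^{2K}=b_{j+1}^2$. Since $e^{-2\lambda t}\ge b_j^{4K\eta}\ge b_j$, inequality \eqref{eq:persist} gives
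\[
\ip{A_{j+1}v}{v}\ge b_j^3-b_j^4\ge b_j^4\ge b_{j+1}.
\]
This completes the construction.

By Lemma~\ref{L:sup} and \eqref{eq:ind} we have $b_J\le n^{2^Jk}b_J^2$, that is,
\[
(K/2)^J\log4\le k\log n .
\]
But $(K/2)^J\ge(n^\theta/2)^{3/\theta}=2^{-3/\theta}n^3$ and $k\le n$. This is a contradiction for large $n$.
\end{proof}

\subsection{Approximating a permutation by an operator of low order}

Let $h$ be a permutation with support $B$. Write $H=h^{\otimes\ell}$ for its unsigned action on $\R^{V^\ell}=(\R^V)^{\otimes\ell}$. Let $N(x)$ be the number of coordinates of $x$ which lie in $B$.

\begin{lemma}\label{L:approx}
Let $1\le j<\ell<n$. There is an operator $F$ on $\R^{V^\ell}$, of order at most $4j+2\lceil2\sqrt{j\ell}\log n\rceil$, such that $\|F-H\mathbf1_{\{N\le j\}}\|\le1/n$.
\end{lemma}

\begin{proof}
Let $d=\lceil2\sqrt{j\ell}\log n\rceil$. Rescaling the Chebyshev polynomial of degree $d$ gives a polynomial $p$ with $p(0)=1$ and
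\[
|p(s)|\le2e^{-2d\sqrt{j/\ell}}\le2n^{-4j}\qquad\text{for }s\in[j,\ell].
\]
Put $Q(s):=p(s)\prod_{i=1}^j(1-s/i)$. Then $Q(0)=1$, and $Q$ vanishes at $1,\dots,j$. For integers $j<s\le\ell$ we have $|Q(s)|\le2n^{-4j}\binom{s-1}{j}\le n^{-2j}$.

For a set $I$ of coordinates, let $H_I$ act as $h\mathbf1_B$ on each factor in $I$ and as the identity on the others. Let $N_{I^c}$ count the coordinates outside $I$ which lie in $B$. Since $h$ fixes every point outside $B$,
\[
H\mathbf1_{\{N\le j\}}=\sum_{|I|\le j}H_I\,\mathbf1_{\{N_{I^c}=0\}}.
\]
Define $F:=\sum_{|I|\le j}H_I\,Q(N_{I^c})$. There are at most $(\ell+1)^j\le n^j$ terms, and each has been changed by at most $n^{-2j}$ in norm. Expanding the polynomial $Q$ expresses $F$ as a sum of operators which each act on at most $2j+d$ factors.
\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Lemma \ref{L:step}]
We may assume that $\beta(m)>0$. Let $\eta\le\min\{\alpha/64,1/100\}$ be small enough for Proposition~\ref{P:invisible} with $\theta=\alpha/40$. Suppose that $v\in W$ is a mode with
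\[
m<\ell\le mn^{\alpha/40}\qquad\text{and}\qquad\lambda\le\eta\beta(m).
\]
In particular $m\le n-2$ and $\lambda\le\eta\gamma$.

Lemma~\ref{L:cheap} provides $h$ with $n^{1-\alpha/4}\le|h|\le2n^{1-\alpha/4}$ and $D(h)^2\le12\eta$. Since $\ell\ge n^{\alpha/2}$, we have $\ell|h|/n\ge n^{\alpha/4}$, and Theorem~\ref{T:Roi} applies. The compression $H_W$ of $H$ to $W$ is the action of $h$ up to sign. Thus
\begin{equation}\label{eq:test}
|\ip{H_Wv}{v}|\ge1-6\eta\ge0.9,\qquad\bar\tr H_W=o(1).
\end{equation}

Let $j=\lceil\ell n^{-\alpha/8}\rceil$. Under the law $v^2$, Lemma~\ref{L:density} gives $\E N\le4\ell n^{4\eta-\alpha/4}$, so $\P[N>j]=o(1)$. The average of $w^2$ over an orthonormal basis of $W$ is an invariant probability measure on $(V)_\ell$, hence uniform. Under it we also have $\P[N>j]=o(1)$.

Take $F$ from Lemma~\ref{L:approx}, and let $F_W$ be its compression to $W$. By the last paragraph and Cauchy--Schwarz, replacing $H_W$ by $F_W$ changes both quantities in \eqref{eq:test} by $o(1)$. Also $\|F_W\|\le1+1/n$. Therefore
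\[
A:=\tfrac14\big(F_W+F_W^{\mathsf T}\big)-\tfrac12(\bar\tr F_W)\,I
\]
is symmetric, has trace zero and norm at most $1$, and satisfies $|\ip{Av}{v}|\ge1/3$. Its order is at most
\[
C\ell n^{-\alpha/16}\log n\le\ell n^{-\alpha/20}\le mn^{-\theta}.
\]
This contradicts Proposition~\ref{P:invisible}.
\end{proof}

\section{Edges of linear size}\label{S:linear}

In this section $L\le n/5$. We fix a mode $v$ with $\lambda\le\gamma$ and put
\[
\omega:=\sqrt{\lambda\log n/\gamma}.
\]
To prove Theorem~\ref{T:linear} it suffices to show that $\omega\ge(\log n)^{-C}$. Let $a:=X_t$ with $t=4\log n/\gamma$. By \eqref{eq:heat}, the image under $a$ of any vertex, or of any unordered pair, is uniform up to a factor $1\pm n^{-2}$. By \eqref{eq:DX}, $\E D(a)^2\le8\omega^2$.

\begin{lemma}\label{L:comm}
There is a universal constant $C_0$ with the following property. If $|h|,|h'|\le n/4$ and $z:=|h||h'|/n\ge C_0$, then there is a permutation $g$ with
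\[
z/2\le|g|\le3.2z\qquad\text{and}\qquad D(g)\le2D(h)+2D(h')+120\omega .
\]
\end{lemma}

\begin{proof}
Let $h''=ah'a^{-1}$, $B=\supp h$ and $B''=\supp h''$. Define
\[
Z:=|B\cap B''|,\qquad Y:=|\{y\in B:\ y,hy\in B''\}| .
\]
We have $\E Z=(1\pm n^{-2})z$, $\E[Z(Z-1)]\le(1+n^{-2})z^2$ and $\E Y\le0.26z$. If $C_0$ is large, the inequalities of Chebyshev and Markov show that, with positive probability,
\[
|Z-z|\le0.05z,\qquad Y\le0.45z,\qquad D(a)\le30\omega .
\]
Fix such an $a$, and let $g=(h''h)^{-1}hh''$. The bound on $D(g)$ follows from subadditivity.

The point $y$ is moved by $g$ exactly when $hh''y\ne h''hy$. This requires one of $y$, $hy$, $h''y$ to lie in $B\cap B''$, so $|g|\le3Z$. Conversely, if $y\in B\cap B''$ and $hy\notin B''$, then $h''hy=hy\ne hh''y$. So $|g|\ge Z-Y$.
\end{proof}

\begin{lemma}\label{L:size}
For every $u\in[C_0,n/20]$ there is a permutation $h$ with $u\le|h|\le40u$ and $D(h)\le\omega(\log n)^C$.
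\end{lemma}

\begin{proof}
Lemma~\ref{L:cheap} gives $h_0$ with $n/20\le|h_0|\le n/4$ and $D(h_0)\le4\omega$. Write $\delta_i=|h_i|/n$. As long as $\delta_i^2n\ge C_0$, let $h_{i+1}$ be the result of applying Lemma~\ref{L:comm} to $(h_i,h_i)$. Then
\[
\delta_{i+1}\ge\delta_i^2/2,\qquad3.2\,\delta_i\le0.8^{2^i},\qquad D(h_i)\le44\cdot4^i\omega .
\]
The sequence therefore stops at an index $J=O(\log\log n)$.

Now start from $h=h_0$ and run through the stages $i=J,J-1,\dots,0$. At stage $i$, as long as $|h|\delta_i\ge2u$, replace $h$ by the result of applying Lemma~\ref{L:comm} to $(h,h_i)$. Throughout we have $u\le|h|\le n/4$, and at the end $|h|<2u/\delta_0\le40u$.

At the start of stage $i$ we have $|h|<4u/\delta_i^2$. For $i=J$ this holds because $\delta_J^2n<C_0$, and for $i<J$ because $|h|\delta_{i+1}<2u$. After $p\ge2$ replacements in stage $i$,
\[
u\le|h|<4u\,\delta_i^{-2}(3.2\delta_i)^p\le41u\cdot0.8^{p-2},
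\]
so $p\le20$. Hence there are $O(\log\log n)$ replacements in total. Each one at most doubles $D(h)$ and adds $C4^J\omega$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:linear}]
We consider two ranges of the depth.

\emph{Case 1: $\ell\le n/(400C_0)$.} Take $h$ from Lemma~\ref{L:size} with $u=n/(400\ell)$, so that $1/400\le\ell|h|/n\le1/10$. Let $h'=aha^{-1}$ and $B'=\supp h'$. We have
\[
D(h')^2=\sum_x\big(v(x)\mp v(h'x)\big)^2,
\]
where the sign does not depend on $a$. The configurations $x$ whose only coordinate in $B'$ is the first contribute at least
\[
\sum_{y\in B'}\|v_y\mp v_{h'y}\|^2-4\sum_xv(x)^2\,\mathbf1\{x_1\in B'\text{ and }x_j\in B'\text{ for some }j\ne1\}.
\]
By \eqref{eq:harm}, the average of $\|v_y\mp v_z\|^2$ over unordered pairs is at least $\frac{2n-4}{n(n-1)}$. So the first term has expectation at least $1.8|h|/n$. The subtracted term has expectation at most $5\ell|h|^2/n^2\le0.5|h|/n$.

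The same estimate holds for each coordinate, and the corresponding sets of configurations are disjoint. Hence
\[
\frac1{400}\le\frac{\ell|h|}n\le\E D(h')^2\le2D(h)^2+8\,\E D(a)^2\le\omega^2(\log n)^C .
\]

\emph{Case 2: $\ell>n/(400C_0)$.} Take $h$ from Lemma~\ref{L:size} with $u=C_0$. Fix $y_0\in\supp h$ and let $p=\{y_0,hy_0\}$. Let $a'$ be an independent copy of $a$, put $h'=aha^{-1}$ and $h''=a'ha'^{-1}$, and consider the event
\[
\mathcal E:=\{|ap\cap a'p|=1\}.
\]
Given either $a$ or $a'$, this event has probability $(4+o(1))/n$. So conditioning on $\mathcal E$ multiplies the law of each of $a,a'$ by at most $2$. It also makes $ap\cup a'p$ a uniform $3$-set, up to $o(1)$ in total variation.

The supports of $h'$ and $h''$ share two points with probability $O(n^{-2})$. Given $\mathcal E$, they therefore meet in exactly one point with probability $1-o(1)$. If the supports of $g_1$ and $g_2$ meet only in $y$, then $g_1g_2g_1^{-1}g_2^{-1}$ is a $3$-cycle on $\{y,g_1y,g_2y\}$. Applying this to $h'^{\pm1}$ and $h''^{\pm1}$, with suitable signs, gives a $3$-cycle on $ap\cup a'p$ on which $D$ is at most $2D(h')+2D(h'')$.

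Since $D\le2$, the average of $D^2$ over all $3$-cycles is at most $\omega^2(\log n)^C+o(1)$. By Schur's lemma this average equals $2(1-\bar\tr\,\sigma)$ for a $3$-cycle $\sigma$, which is at least $c$ by Theorem~\ref{T:Roi}. Thus $\omega\ge(\log n)^{-C}$ in this case too.
\end{proof}

\section{From spectral gap to mixing time}\label{S:mix}

We show that eigenvalues grow linearly with the depth. This uses Theorem~\ref{T:main} for $L$ particles.

\begin{lemma}\label{L:linear}
Under the assumptions of Theorem~\ref{T:mix}, every mode satisfies
\[
\lambda\ge\kappa\ell,\qquad\text{where }\kappa:=\frac{c\gamma}{L^4(\log n)^2}.
\]
\end{lemma}

\begin{proof}
Let $h_0$ have law $\mu/|\mu|$, where $|\mu|=\sum_g\mu(g)$, and let $h_t=X_t^{-1}h_0X_t$. This Markov chain jumps from $h$ to $h^s:=s^{-1}hs$ at rate $\mu(s)$. Its state space consists of permutations moving at most $L$ points, and so has at most $n^{2L}$ elements. Write $w_t$ for the law of $h_t$. Its limit $w_\infty$ is uniform within each conjugacy class.

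We have $\sum_yr(y)\le L|\mu|$. The assumption on $r$ therefore gives $\P[y\in\supp h_0]=r(y)/|\mu|\le2L/n$ for every $y$. The same bound holds for $h_t$, for all $t\le\infty$, because the one-particle kernel is doubly stochastic. By \eqref{eq:form} and \eqref{eq:rate},
\begin{equation}\label{eq:start}
\E D(h_0)^2=\frac{2\lambda}{|\mu|}\le\frac{4L\lambda}{n\gamma}.
\end{equation}
Next, $|D(h^s)-D(h)|\le2D(s)$, and $h^s=h$ unless the supports of $h$ and $s$ meet. So for all $t\le\infty$,
\begin{equation}\label{eq:Gamma}
\Gamma_t:=\sum_{h,s}w_t(h)\mu(s)\big(D(h^s)-D(h)\big)^2\le4\cdot2\lambda\cdot\frac{2L^2}n=\frac{16L^2\lambda}n .
\end{equation}

Let $S(t)\in[0,2L\log n]$ be the Shannon entropy of $w_t$. Writing $\nabla\phi=\phi(h^s)-\phi(h)$, we have
\[
\frac d{dt}\E D(h_t)=-\frac12\sum_{h,s}\mu(s)\,\nabla w_t\,\nabla D,\qquad
S'(t)=\frac12\sum_{h,s}\mu(s)\,\nabla w_t\,\nabla\log w_t .
\]
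The inequality $(x-y)^2\le\frac{x+y}2(x-y)\log(x/y)$ and Cauchy--Schwarz show that the first derivative is at most $\sqrt{S'(t)\Gamma_t/2}$ in absolute value. Integrating, and using Cauchy--Schwarz again,
\begin{equation}\label{eq:speed}
\E D(h_T)\le\E D(h_0)+\sqrt{16\,TL^3\lambda\log n/n}.
\end{equation}

Each conjugacy class visited by the chain is a quotient of $(V)_L$. By Theorem~\ref{T:main} with $\alpha=1/2$, the chain has gap at least $c\gamma$ on each class. Hence $w_T\ge w_\infty/2$ for $T=CL\log n/\gamma$. Together with \eqref{eq:start} and \eqref{eq:speed}, this gives
\[
\sum_hw_\infty(h)D(h)\le CL^2\log n\,\sqrt{\lambda/(n\gamma)} .
\]
By the Poincar\'e inequality and \eqref{eq:Gamma}, the variance of $D$ within a class, averaged under $w_\infty$, is at most $CL^2\lambda/(n\gamma)$.

On the other hand, the mean of $D^2$ over the class of any $h\neq\mathrm{id}$ is $2(1-\bar\tr\,h)$, which is at least $c\ell/n$ by Theorem~\ref{T:Roi}. The root mean square is at most the mean plus the standard deviation. Averaging this inequality over classes gives
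\[
\sqrt{\ell/n}\le CL^2\log n\,\sqrt{\lambda/(n\gamma)},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mix}]
Let $p_t$ be the density, with respect to the uniform measure on $\cS_V$, of the total permutation performed by the original process up to time $t$. The generator of this process has symmetric part $-\cL$. By Lemma~\ref{L:linear}, its semigroup therefore has norm at most $e^{-\kappa\ell t}$ on an irreducible representation of depth $\ell\ge1$.

Let $p_t^0$ be the projection of $p_t$ onto the span of $1$ and $\sgn$. The squared dimensions of the representations of depth $\ell$ sum to at most $2n^{2\ell}$. By Plancherel's formula,
\[
\|p_t-p_t^0\|_{L^2}^2\le\sum_{\ell\ge1}2n^{2\ell}e^{-2\kappa\ell t}\le\eps^2
\qquad\text{for }t=\kappa^{-1}\log(2n/\eps).
\]
If $k\le n-2$, then a permutation with density $p_t^0$ sends any given $k$-tuple to a uniform one. Hence $T_{\IP(k)}(\eps)\le t$. Forgetting the labels gives the bound for $\EX(k)$.
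\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alon} G. Alon. Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151, 2026.

\bibitem{AK} G. Alon and G. Kozma. Comparing with octopi. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 2672--2685.

\bibitem{AKP} G. Alon, G. Kozma and D. Puder. On the Aldous--Caputo spectral gap conjecture for hypergraphs. \emph{Math. Proc. Cambridge Philos. Soc.} 179 (2025), 259--298.

\bibitem{BBS} L. Babai, R. Beals and \'A. Seress. On the diameter of the symmetric group: polynomial bounds. \emph{Proc. 15th ACM--SIAM Symposium on Discrete Algorithms}, 2004.

\bibitem{Bek} M. Bekka. Amenable unitary representations of locally compact groups. \emph{Invent. Math.} 100 (1990).

\bibitem{Boc} A. Bochert. Ueber die Classe der transitiven Substitutionengruppen. \emph{Math. Ann.} 40 (1892).

\bibitem{BC} A. Bristiel and P. Caputo. Entropy inequalities for random walks and permutations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024).

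\bibitem{BCWZ} H. Buhrman, R. Cleve, R. de Wolf and C. Zalka. Bounds for small-error and zero-error quantum algorithms. \emph{Proc. 40th IEEE Symposium on Foundations of Computer Science}, 1999.

\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.} 23 (2010), 831--851.

\bibitem{CP} S. B. Connor and R. J. Pymar. Mixing times for exclusion processes on hypergraphs. arXiv:1606.02703, 2016.

\bibitem{EK} A. Erschler and A. Karlsson. Homomorphisms to $\R$ constructed from random walks. \emph{Ann. Inst. Fourier} 60 (2010).

\bibitem{HSZ} H. A. Helfgott, \'A. Seress and A. Zuk. Random generators of the symmetric group: diameter, mixing time and spectral gap. \emph{J. Algebra} 421 (2015).

\bibitem{HKS} J. Hermon, G. Kozma and J. Salez. Universality of cutoff for the exclusion process. arXiv:2609.31187, 2026.

\bibitem{HP1} J. Hermon and R. Pymar. The exclusion process mixes (almost) faster than independent particles. \emph{Ann. Probab.} 48 (2020).

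\bibitem{HP2} J. Hermon and R. Pymar. A direct comparison between the mixing time of the interchange process with ``few'' particles and independent random walks. arXiv:2105.13486, 2021.

\bibitem{KLS} J. Kahn, N. Linial and A. Samorodnitsky. Inclusion-exclusion: exact and approximate. \emph{Combinatorica} 16 (1996).

\bibitem{Kas} M. Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.} 170 (2007).

\bibitem{Oli} R. I. Oliveira. Mixing of the symmetric exclusion processes in terms of the corresponding single-particle random walk. \emph{Ann. Probab.} 41 (2013).

\bibitem{PP} O. Parzanchevski and D. Puder. Aldous' spectral gap conjecture for normal sets. \emph{Trans. Amer. Math. Soc.} 373 (2020); arXiv:1804.02776.

\bibitem{PS} R. T. Powers and E. St\o rmer. Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} 16 (1970).

\bibitem{Roi} Y. Roichman. Upper bound on the characters of the symmetric groups. \emph{Invent. Math.} 125 (1996).

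\end{thebibliography}

\end{document}
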